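\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spe}{\operatorname{sp}}

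\begin{document}

\begin{abstract}
Let $F$ be a totally real field of odd narrow class number whose automorphism group contains $(\Z/2\Z)^2$, for instance $\Q(\sqrt2,\sqrt5)$. For every $n$ we find infinitely many quaternionic discriminants $\fD$ over $F$ such that the quotient of the Shimura curve $X^{\fD}$ by its main Atkin-Lehner involution has points over every completion of $F$ but over no extension of $F$ of degree at most $n$. The Brauer-Manin obstruction accounts for all of these failures of the Hasse Principle.
\end{abstract}
\title{Shimura Curves Without Points of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\noindent
Throughout, $F\subset\R$ is a totally real number field of odd narrow class number. For a curve $V$ over a field, $m(V)$ is the least degree of a closed point. For a curve $V_{/F}$ we put $m_{\operatorname{loc}}(V)=\sup_v m(V_{/F_v})$.

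A \textbf{discriminant} is a squarefree ideal $\fD\neq(1)$ of $\Z_F$. It is \textbf{indefinite} if the number of its prime factors plus $[F:\Q]$ is odd, and \textbf{definite} otherwise. An indefinite $\fD$ determines a quaternion algebra over $F$, ramified at the primes dividing $\fD$ and at all real places but the given one. Let $\OO$ be a maximal order in it. The quotient of the upper half plane by the norm one units $\OO^1$ has a canonical model $(X^{\fD})_{/F}$, the Shimura curve of discriminant $\fD$. Its main Atkin-Lehner involution is $w_{\fD}=\prod_{\fl\mid\fD}w_{\fl}$. We prove the following.

\begin{thm}\label{MAIN}
Suppose that $\operatorname{Aut}(F)$ contains $(\Z/2\Z)^2$, and let $n\in\Z^+$. For infinitely many indefinite discriminants $\fD$, the curve $Y=X^{\fD}/w_{\fD}$ has the following properties. \\
a) We have $Y(\Ad_F)\neq\varnothing$. \\
b) For every extension $k/F$ of degree at most $n$ we have $Y(\Ad_k)^{\Br}=\varnothing$. Thus $Y$ violates the Hasse Principle over every such $k$. \\
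The number of these $\fD$ of norm at most $T$ is $\gg_{F,n} T/\log T$. In particular
\[ \sup_{\fD} m(X^{\fD})=\infty, \quad\text{although } m_{\operatorname{loc}}(X^{\fD})\le 2 \text{ for all }\fD. \]
\end{thm}
\noindent
By genus theory, the hypotheses hold for $F=\Q(\sqrt r,\sqrt s)$ whenever $r,s\not\equiv3\pmod 4$ are primes and $r$ is inert in $\Q(\sqrt s)$.

Earlier work has mostly concerned the base field $\Q$. Jordan \cite{Jordan}, Skorobogatov \cite{Skoro} and Arai \cite{Arai} rule out points of $X^D$ over a number field which is fixed in advance. Clark \cite{Clark} shows that $m_{\operatorname{loc}}(X^D)=2$ and that for $D>546$ the Hasse Principle fails for $X^D$ over infinitely many quadratic fields; he also notes an analogue over totally real fields. Clark and Stankewicz \cite{CS} show that it fails over $\Q$ for many twists of $X^D$ by $w_D$. These last two arguments use finiteness theorems of Faltings, so they leave a finite set of low degree points about which they say nothing. For quotients $X^D/w_m$ with $m\ne D$, Hasse Principle violations are given in \cite{RSY} and \cite{PY}.

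The quotient by the main involution is harder. It has no local obstruction, and every simple factor of its Jacobian has root number $-1$, so there is no rank zero quotient to exploit. One nevertheless expects it to have no rational points for most discriminants, a problem singled out as open in \cite[$\S$4]{CS}. Theorem \ref{MAIN} excludes not only the rational points but all points of degree at most $n$, for infinitely many discriminants. We know of no previous proof that $m(X^{\fD})$ is unbounded for any fixed base field. The theorem does not cover $F=\Q$; see $\S$4.

\begin{remark}
Uniformity statements of this type are related to the Bombieri-Lang conjecture, a proof of which has recently been announced: see \cite[$\S$1.4]{Turcas}. We make no use of it, and it does not address the Brauer-Manin obstruction.
\end{remark}
\noindent
In place of a quotient of rank zero we use a quotient of Selmer rank at least \emph{three}, belonging to a different Shimura curve. Take $\fD=\fN\fq\fp$. The components of $X^{\fD}$ modulo $\fp$ are indexed by the supersingular points of $X^{\fN}$ modulo $\fq$. So a point of degree $n$ on $X^{\fD}$ yields $n$ supersingular points. If $A$ is a quotient of $\operatorname{Jac}X^{\fN}$ of Selmer rank at least three, then for suitable $\fq$ and $\fp$ reciprocity forces their sum in $A$ to have bounded order. When $A$ is large, we can choose $\fq$ so that this is impossible. Base change along a biquadratic extension supplies arbitrarily large $A$.

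Several ingredients come from elsewhere. The calculation at $\fp$ is modelled on the first reciprocity law of Bertolini and Darmon \cite{BD} (see also \cite{Nek12}), applied to arbitrary points rather than CM points, and $\fp$ is chosen in the manner of Kolyvagin. For CM points the role of high rank is familiar from the work of Goldfeld, Gross and Zagier on class numbers; a recent version on Shimura curves is due to Geng \cite{Geng}. Playing Hecke operators against gonality, as in Lemma \ref{CORR}, is an idea used by Kenku and Momose \cite{KM}.

In $\S$2 we find local points and prove a general criterion for a Brauer-Manin obstruction. In $\S$3 we verify its hypotheses and deduce Theorem \ref{MAIN}. In $\S$4 we comment on twists and on other base fields.

\section{A Level Raising Anti-Hasse Principle}

\subsection{Preliminaries on Shimura Curves}
Let $\fD$ be a discriminant. Let $B$ be the quaternion algebra above if $\fD$ is indefinite, and the totally definite one of discriminant $\fD$ otherwise. Put $G=B^\times/F^\times$, and let $K_{\fD}\subset G(\Ad_f)$ be the image of $\widehat{\OO}^\times$ for a maximal order $\OO$. In the two cases we have
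\[ X^{\fD}(\C)=G(F)\backslash(\C\setminus\R)\times G(\Ad_f)/K_{\fD},\qquad \Sigma^{\fD}:=G(F)\backslash G(\Ad_f)/K_{\fD}. \]
The curve $X^{\fD}$ and the finite set $\Sigma^{\fD}$ carry symmetric Hecke correspondences $T_{\fl}$ of degree $N\fl+1$, for $\fl\nmid\fD$. Because the narrow class number is odd, $X^{\fD}$ is geometrically connected, and a totally positive element of $F$ all of whose valuations are even is a square.

Call $\fD$ \textbf{neat} if one of its prime factors splits in each of the finitely many quadratic extensions of $F$ generated by a root of unity. An element of $G(F)$ of finite order and totally positive norm which lies in a conjugate of $K_{\fD}$ can be scaled to have norm $1$, and is then a root of unity. So for neat $\fD$ it is trivial. Thus for neat indefinite $\fD$ there are no elliptic points, the genus is at least $2$, and the $T_{\fl}$ are \'etale. For a prime $\ft\nmid\fD$, the principal congruence covering $X^{\fD}(\ft^j)\to X^{\fD}$ is then an \'etale $\PGL_2(\Z_F/\ft^j)$-torsor over $F$. Every $T_{\ft}$-orbit in $X^{\fD}(\C)$ is infinite, since the $\ft$-arithmetic group containing $\OO^1$ is dense in $\operatorname{SL}_2(\R)$.

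\begin{thm}\label{KNOWN}
Let $\fD$ be neat and indefinite, and let $g$ be the genus of $X^{\fD}$. \\
a) (Carayol \cite{Car1}) Let $\fq\nmid\fD$, and let $\FF$ be the quadratic extension of $\Z_F/\fq$. Then $X^{\fD}$ has good reduction at $\fq$, and $\Frob_{\fq}^2-T_{\fq}\Frob_{\fq}+N\fq=0$ on its Jacobian. The supersingular points are $\FF$-rational and are identified with $\Sigma^{\fD\fq}$, compatibly with the $T_{\fl}$ for $\fl\nmid\fD\fq$. For $\ft\nmid\fD\fq$, the curve $X^{\fD}(\ft^j)$ also has good reduction, and above each supersingular point it has $\#\PGL_2(\Z_F/\ft^j)$ points, all $\FF$-rational. \\
b) (\v Cerednik; see \cite{Var} and \cite[$\S$1]{Nek12}) Let $\fp\mid\fD$, with $\fD/\fp$ neat. Then $X^{\fD}$ has a regular semistable model at $\fp$, on which the $T_{\fl}$ extend to finite \'etale correspondences. The geometric special fiber is a union of projective lines $C_{x,i}$ indexed by $\Sigma^{\fD/\fp}\times\Z/2\Z$. In the dual graph the neighbors of $(x,i)$ are the $(y,i+1)$ with $y\in T_{\fp}x$, counted with multiplicity. Frobenius acts on this graph as $w_{\fp}$ does. \\
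c) (Li-Yau; see \cite{Abr}) The gonality of $(X^{\fD})_{/\C}$ is at least $\frac{3}{32}(g-1)$.
\end{thm}
\noindent
Part c) uses the bound $\lambda_1\ge\frac3{16}$ of Gelbart-Jacquet, transferred to $X^{\fD}$ by Jacquet-Langlands.

In the setting of part b), let $Z$ be a divisor on $X^{\fD}$ over $F_{\fp}^{\operatorname{ur}}$, with closure $\overline Z$ in the model. We put
\[ \spe(Z)=\sum_{x,i}(\overline Z\cdot C_{x,i})\,x\in\Z[\Sigma^{\fD/\fp}]. \]
The map $\spe$ preserves degrees and effectivity, and it commutes with the $T_{\fl}$ for $\fl\nmid\fD$. The divisor of a rational function on the model has degree zero on every component, so
\begin{equation}\label{PRINC}
Z\text{ principal}\implies \spe(Z)\in(N\fp+1-T_{\fp})\,\Z[\Sigma^{\fD/\fp}].
\end{equation}

By Jacquet-Langlands, the holomorphic differentials on $X^{\fD}$ have a basis of Hecke eigenforms $\omega_\pi$. It is indexed by the Hilbert newforms $\pi$ of parallel weight $2$, trivial character and level $\fD$. If $\pi_{\fl}$ is the untwisted Steinberg representation, then $w_{\fl}$ fixes $\omega_\pi$.

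\begin{lemma}\label{END}
Let $J=\operatorname{Jac}X^{\fD}$, and let $\TT\subset\End J$ be generated by the $T_{\fl}$. Then $\End(J_{/\overline F})\otimes\Q=\TT\otimes\Q$, a product of totally real fields.
\end{lemma}
\begin{proof}
Take $\ell$ prime to $\fD$. The $\overline{\Q}_\ell$-Tate module of $J$ is the sum of the pairwise nonisomorphic irreducible representations $V_\pi$. Inertia at a prime dividing $\fD$ acts on each of them unipotently and nontrivially \cite{Car2}. So they stay irreducible on open subgroups. If $V_\pi$ and $V_{\pi'}$ agree on an open subgroup, then they differ by a character $\chi$ of finite order, and determinants give $\chi^2=1$. Since $\pi$ and $\pi'$ both have squarefree level, $\chi$ is unramified at all finite primes, hence trivial. So the commutant of any open subgroup of $G_F$ on $V_\ell J$ is $\TT\otimes\Q_\ell$, and the lemma follows.
\end{proof}

\subsection{Local Points}

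\begin{lemma}\label{LOCAL}
For every indefinite $\fD$ we have $(X^{\fD}/w_{\fD})(\Ad_F)\ne\varnothing$.
\end{lemma}
\begin{proof}
Fix a place $v$. By Dirichlet's theorem for ray classes, there is a totally positive prime element $\varpi$ such that $K=F(\sqrt{-\varpi})$ is ramified at no finite prime but $(\varpi)$, and is inert at the primes dividing $\fD$ and at $v$, if $v$ is finite. A unit of $F$ which is a norm from $K$ is a square. The ambiguous class number formula therefore shows that the class number of $K$ is odd.

Embed $K$ in $B$ and take $\OO\supset\Z_K$. Let $z$ be a fixed point of $K^\times$, and put $P=[z,1]$. By Shimura reciprocity, $P$ is defined over the Hilbert class field of $K$, and its $G_K$-orbit $\{[z,t]:t\in\widehat K^\times\}$ has odd size. Let $j\in B^\times$ normalize $K$ and act nontrivially on it. Complex conjugation sends $P$ to $[\overline z,1]=[z,j^{-1}]$ \cite{MS}. For $\fl\nmid\fD$, the maximal orders of $B_{\fl}$ containing $\Z_K$ are conjugate under $K_{\fl}^\times$, so $j^{-1}\in K_{\fl}^\times\OO_{\fl}^\times$. For $\fl\mid\fD$, the element $j^2$ is not a norm from the unramified extension $K_{\fl}$, so the reduced norm of $j$ has odd valuation. Hence $\overline P\in w_{\fD}(G_K\cdot P)$.

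The image of $G_K\cdot P$ in $X^{\fD}/w_{\fD}$ is thus a $G_F$-stable set of odd size. A decomposition group at $v$ acts on it through a group of order at most $2$. This is clear for real $v$. For finite $v$, the square of Frobenius is the Artin symbol of an idele of $F$, which acts trivially. So there is a fixed point.
\end{proof}

\subsection{The Criterion}
We need a lemma of Boston, Lenstra and Ribet \cite{BLR}. We include the proof, since our coefficient ring is not a field.

\begin{lemma}\label{BLR}
Let $O$ be a quotient of odd finite order of a discrete valuation ring. Let a finite group $\mathcal G$ act on $V=O^2$, with absolutely irreducible reduction. Let $U$ be a finite $O[\mathcal G]$-module killed by $g^2-\tr(g|V)g+\det(g|V)$ for all $g\in\mathcal G$. Then the $O[\mathcal G]$-maps $U\to V$ separate the points of $U$.
\end{lemma}
\begin{proof}
Let $R$ be the quotient of $O[\mathcal G]$ by these relations. It has an anti-involution given by $g^*=\det(g)g^{-1}$, and $x+x^*=\tr x$ for all $x\in R$. The map $R\to\End_OV$ is onto. If $x$ is in its kernel, then for all $y$ we have $xy=-(xy)^*=y^*x$, whence $xyy'=(y'y)^*x=xy'y$. Choose a commutator $d=yy'-y'y$ which is invertible on $V$. Then $dd^*=\frac12\tr(dd^*)\in O^\times$ and $xd=0$, so $x=0$. Thus $R=M_2(O)$, and $U\cong V\otimes_OU_0$ for an $O$-module $U_0$. Finally, the maps $U_0\to O$ separate points.
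\end{proof}

Let $\fN$ be neat and indefinite. Put $X_0=X^{\fN}$ and $J_0=\operatorname{Jac}X_0$, and let $\TT$ be the Hecke ring of $J_0$. Fix a prime $\ft\nmid\fN$, and put
\[ \eta=T_{\ft}-N\ft-1. \]
This operator takes divisors to divisors of degree zero. By the Weil bounds it is an isogeny of $J_0$. For a quotient $J_0\to A$ with connected kernel and a divisor $E$ on $X_0$, let $f(E)$ be the image of $[\eta E]$ in $A$.

\begin{thm}(Level Raising Anti-Hasse Principle)\label{CRIT}
Let $M\in\Z^+$, and assume: \\
(i) For all but finitely many maximal ideals $\lambda$ of $\TT$ with $A[\lambda]\ne0$, the $\lambda^\infty$-Selmer group of $(J_0)_{/F}$ has corank at least $3$ over $\TT_\lambda$. \\
(ii) There are only finitely many effective divisors $E$ of degree at most $M$ on $(X_0)_{/\overline F}$ such that $f(E)$ is torsion. \\
Then there is a prime $\fq$, and a set of primes $\fp$ of positive density, for which $X=X^{\fN\fq\fp}$ has the following property. If $1\le m\le M$ and $Z_v$ is an effective divisor of degree $m$ on $X_{/F_v}$ for each place $v$, then $(Z_v)$ is not orthogonal to $\Br X$.
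\end{thm}
\begin{proof}
\textbf{Step 1}: We set aside finitely many rational primes. By a theorem of Serre \cite{Serre}, there is $e\in\Z^+$ such that for every odd $N$ some element of $G_F$ acts on $J_0[N]$ as the scalar $2^e$. Call a prime number $\ell$ \textbf{good} if all of the following hold. \\
$\bullet$ It exceeds $\max(2,\dim J_0)$, is unramified in $F$, and is prime to $(2^e-1)(\deg\eta)\fN$. \\
$\bullet$ We have $J_0(F_v)[\ell]=0$ for all $v\mid\fN$. \\
$\bullet$ The ring $\TT\otimes\Z_\ell$ is \'etale over $\Z_\ell$. Each $\lambda\mid\ell$ has $J_0[\lambda]$ absolutely irreducible and is not one of the exceptions in (i). \\
All but finitely many $\ell$ are good; for the irreducibility see \cite{Zarhin}. We call the others \textbf{bad}.
\\ \\
\textbf{Step 2}: We choose $\fq$ so that
\begin{equation}\label{STAR}
\begin{gathered}
\text{for every nonzero effective divisor $E$ of degree at most $M$ on $\Sigma^{\fN\fq}\subset X_0(\FF)$,}\\
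\text{the order of $f(E)\in A(\FF)$ is divisible by a good prime.}
\end{gathered}
\end{equation}
Let $Q_1,\dots,Q_r$ be the points occurring in the divisors of (ii), and let $L/F$ be a finite Galois extension over which they are rational. The fiber of the tower $X_0(\ft^\infty)\to X_0$ over $Q_i$ gives $\rho_i:G_L\to\PGL_2(\Z_{F,\ft})$. Its image is infinite: otherwise the infinite $T_{\ft}$-orbit of $Q_i$ would be defined over one number field, contrary to Faltings' Theorem. Enlarging $L$, we may assume that these images are torsionfree.

The closed subgroups $\ker\rho_i$ have measure zero, so the complement of their union in $G_L$ is open and nonempty. Choose in it a Frobenius element $g$ at a prime dividing neither $\fN$ nor a bad prime. Then $\rho_i(g)^2\ne1$ for all $i$, and $\det(g^2-1\,|\,T_\ell A)\ne0$ for all bad $\ell$.

By Chebotarev, infinitely many primes $\fq$ have a Frobenius element $\Frob_{\fq}\in G_L$ so close to $g$ that $\rho_i(\Frob_{\fq})^2\ne1$ for all $i$, and that the bad part of
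\[ \#A(\FF)=\det(\Frob_{\fq}^2-1) \]
is an integer $c$ which does not depend on $\fq$. We reduce points at the place of $\overline F$ to which $\Frob_{\fq}$ belongs. If $Q_i$ had supersingular reduction, then by Theorem \ref{KNOWN}a) its fiber in each $X_0(\ft^j)$ would reduce bijectively to a set of $\FF$-points, giving $\rho_i(\Frob_{\fq})^2=1$. So no $Q_i$ has supersingular reduction.

The scheme of effective divisors $E$ of degree at most $M$ with $cf(E)=0$ is finite over $F$ by (ii). It therefore spreads out to a finite flat scheme over an open subset of $\operatorname{Spec}\Z_F$. Take $\fq\nmid\fN\ft$ as above, lying in this open set, and with $F_{\fq}$ of degree one over the rational completion below it. Every such divisor modulo $\fq$ is then supported on the reductions of the $Q_i$. This proves (\ref{STAR}).
\\ \\
\textbf{Step 3}: We choose Selmer classes and $\fp$. Let $\Lambda$ be the finite set of $\lambda$ of good residue characteristic such that $A[\lambda]\ne0$ and the $\lambda$-primary part $J_0(\FF)_\lambda$ is nonzero. Choose $a$ so that $\lambda^a$ kills $J_0(\FF)_\lambda$ for all $\lambda\in\Lambda$. Put $O_\lambda=\TT/\lambda^a$ and $V_\lambda=J_0[\lambda^a]\cong O_\lambda^2$. Let $N$ be the product of the $\ell^a$ over the residue characteristics $\ell$ which occur.

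Let $\lambda\in\Lambda$ lie over $\ell$. As $J_0(F)[\lambda]=0$, hypothesis (i) shows that the Selmer group in $H^1(F,V_\lambda)$ contains $O_\lambda^3$. On the other hand, $J_0(F_{\fq})/\lambda^a$ is generated by two elements. Indeed, if $\fq\nmid\ell$, it is a quotient of $V_\lambda$. If $\fq\mid\ell$, then $F_{\fq}=\Q_\ell$, and $J_0(F_{\fq})/\lambda$ has dimension $1+\dim J_0(F_{\fq})[\lambda]$. This is at most $2$, because $\mu_\ell\not\subset\Q_\ell$. Hence there is a Selmer class
\[ s_\lambda\in H^1(F,V_\lambda) \]
which vanishes at $\fq$ and has order $\ell^a$. Its image $\overline s_\lambda\in H^1(F,V_\lambda/\lambda)$ is nonzero.

Put $K=F(J_0[N])$. A central element of $\Gal(K/F)$ acts on $V_\lambda/\lambda$ by $2^e\ne1$, so $H^1(K/F,V_\lambda/\lambda)=0$. Thus $\overline s_\lambda$ restricts to a nonzero homomorphism on $G_K$, and by irreducibility its image spans $V_\lambda/\lambda$. Let $\tau\in G_F$ be a complex conjugation. The $h\in G_K$ with $\overline s_\lambda(h)$ in the line $(\tau-1)(V_\lambda/\lambda)$ form a proper subgroup of $\ell$-power index. Fewer than $\ell$ ideals $\lambda$ lie over $\ell$, and the conditions for different $\ell$ are independent. So some $h\in G_K$ lies in none of these subgroups.

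Represent each $s_\lambda$ by a cocycle vanishing at $\tau$. Let $\fp\nmid N\fN\fq\ft$ be any prime with Frobenius $\tau h$ in the finite extension cut out by $K$ and these cocycles. Such $\fp$ have positive density, and for all $\lambda\in\Lambda$ they satisfy
\begin{equation}\label{PCOND}
N\fp=-1\text{ and }T_{\fp}=0\text{ in }O_\lambda,\qquad H^1_{\operatorname{ur}}(F_{\fp},V_\lambda)=O_\lambda\cdot s_\lambda.
\end{equation}
\textbf{Step 4}: We apply reciprocity. Let $J=\operatorname{Jac}X$. Suppose that $(Z_v)$ is orthogonal to $\Br X$, and put $z_v=[\eta Z_v]\in J(F_v)$. Any $b\in H^1(F,J)$ comes from some $\beta\in\Br X$. Up to sign, the Tate pairing $\langle z_v,b\rangle_v$ is the invariant of $\beta(\eta Z_v)=(\eta\beta)(Z_v)$ \cite{Licht}, where $T_{\ft}$ acts on $\Br X$ by pullback and corestriction. Hence
\begin{equation}\label{RECIP}
\sum_v\langle z_v,b\rangle_v=0\quad\text{for all }b\in H^1(F,J).
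\end{equation}

Fix $\lambda\in\Lambda$ and drop it from $O_\lambda$, $V_\lambda$ and $s_\lambda$. Let $\TT'$ be the polynomial ring on the $T_{\fl}$ with $\fl\nmid\fN\fq\fp$, and put
\[ U=J[\ell^a]\otimes_{\TT'}O. \]
By Theorem \ref{KNOWN}a) and Chebotarev, Lemma \ref{BLR} applies to $U$ and $V$. In particular $U$ is unramified at $\fp$. Let $\kappa_v\in H^1(F_v,U)$ be the image of the Kummer class of $z_v$. We claim that $\kappa_{\fp}$ is unramified.

Let $u:U\to V$ be an $O[G_F]$-map and let $t\in O$. The Weil pairing makes $V$ and $J[\ell^a]$ self-dual. Push $ts$ forward along the dual of $J[\ell^a]\to U\to V$ and apply (\ref{RECIP}). We get
\[ \sum_v\operatorname{inv}_v\bigl(u(\kappa_v)\cup ts\bigr)=0. \]
The terms with $v\ne\fp$ vanish: \\
$\bullet$ If $v\mid\infty$, this is because $\ell$ is odd. \\
$\bullet$ If $v=\fq$, it is because $s$ vanishes at $\fq$. \\
$\bullet$ If $v\mid\fN$, then $H^0(F_v,V)=0$, so $H^1(F_v,V)=0$ by duality and the Euler characteristic formula. \\
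$\bullet$ If $v\nmid\ell\fN\fq\fp$ is finite, then both classes are unramified. \\
$\bullet$ If $v\mid\ell$ and $v\ne\fq$, then $J$ and $J_0$ have good reduction, and $F_v/\Q_\ell$ is unramified. By \cite{Ray1}, the map $J[\ell^a]\to V$ extends to the finite flat models. So both classes are flat, that is, lie in the Kummer image for $J_0$, which is isotropic. \\
Therefore the term at $\fp$ vanishes as well. By (\ref{PCOND}), $u(\kappa_{\fp})$ is orthogonal to $H^1_{\operatorname{ur}}(F_{\fp},V)$, so it is unramified. The maps $u$ separate points, and the claim follows.
\\ \\
\textbf{Step 5}: We show that $z_{\fp}\otimes1=0$ in $J(F_{\fp}^{\operatorname{ur}})\otimes_{\TT'}O$. Let $H$ be the first homology of the dual graph of $X$ at $\fp$, and put $H^\vee=\operatorname{Hom}(H,\Z)$. Rigid uniformization gives $J(F_{\fp}^{\operatorname{ur}})=(H^\vee\otimes F_{\fp}^{\operatorname{ur}\times})/H$, and an exact sequence of $\TT'$-modules
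\[ 0\to H^\vee\otimes\mu_{\ell^a}\to J[\ell^a]\to H/\ell^a\to0. \]
Let $\phi$ be a lift of Frobenius. By Theorem \ref{KNOWN}b), $w_{\fp}\phi$ acts as $N\fp=-1$ on the left and as $+1$ on the right. It commutes with $\TT'$, so the sequence splits over $\TT'$. Thus $(H^\vee\otimes\mu_{\ell^a})\otimes_{\TT'}O$ injects into $U$.

Let $y\in H^\vee$ be the valuation of a lift of $z_{\fp}$. On inertia, $\kappa_{\fp}$ is $y$ tensored with the tame character, which maps onto $\mu_{\ell^a}$. So Step 4 gives $y\otimes1=0$ in $H^\vee\otimes_{\TT'}O$. The units of $F_{\fp}^{\operatorname{ur}}$ are $\ell$-divisible, so $J(F_{\fp}^{\operatorname{ur}})/\ell^a$ is a quotient of $H^\vee$, in which $y$ maps to $z_{\fp}$. This gives the assertion.
\\ \\
\textbf{Step 6}: For a divisor $Z$ of degree zero on $X$ over $F_{\fp}^{\operatorname{ur}}$, view $\spe(Z)$ as a divisor on $X_0$ modulo $\fq$, and let $\psi(Z)$ be the $\lambda$-primary part of its class. For any $E\in\Z[\Sigma^{\fN\fq}]$, the class
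\[ \eta[(N\fp+1-T_{\fp})E]=(N\fp+1-T_{\fp})[\eta E] \]
has trivial $\lambda$-primary part, by (\ref{PCOND}). Since $\eta$ is a unit in $O$, (\ref{PRINC}) shows that $\psi$ kills principal divisors. So $\psi$ is a $\TT'$-linear map from $J(F_{\fp}^{\operatorname{ur}})$ to the $O$-module $J_0(\FF)_\lambda$, and Step 5 gives $\psi(z_{\fp})=0$.

Now $E=\spe(Z_{\fp})$ is effective of degree $m$, and we have shown that $[\eta E]$ has trivial $\lambda$-primary part for every $\lambda\in\Lambda$. So no good prime divides the order of $f(E)$. This contradicts (\ref{STAR}).
\end{proof}

\section{The Proof}

\subsection{Correspondences of Small Degree}
Our quotient $A$ will have dimension much smaller than the genus of $X_0$. To verify hypothesis (ii) we therefore need good control of curves on $X_0\times X_0$. We keep the notation of $\S$2.3 and work over $\C$.

Let $C\subset X_0\times X_0$ be an irreducible curve. Let $p_1,p_2$ be the projections from its normalization, and suppose that they have degrees $\alpha\ge\beta\ge1$. By Lemma \ref{END}, $\alpha^{-1}p_{1*}p_2^*$ acts on $\omega_\pi$ by a real number $t_C(\pi)$. Call $C$ a \textbf{Hecke curve} if it is the image of $z\mapsto(z,\gamma z)$ for some $\gamma\in G(F)$ of positive norm.

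\begin{lemma}\label{CORR}
If $C$ is not a Hecke curve, then $\sum_\pi t_C(\pi)^2\le1+\frac{64}{3}(N\ft+1)$.
\end{lemma}
\begin{proof}
Let $g$ be the genus of $X_0$. The K\"unneth decomposition of the class of $C$ gives $C^2=2\alpha\beta-2\alpha^2\sum_\pi t_C(\pi)^2$. Adjunction and Riemann-Hurwitz give
\[ C^2+(2g-2)(\alpha+\beta)=2p_a(C)-2\ge(2g-2)\alpha. \]
Hence $\sum_\pi t_C(\pi)^2\le1+(g-1)/\alpha$. So it is enough to show that $C$ is a Hecke curve when $2\alpha(N\ft+1)<\frac3{32}(g-1)$.

Write $T=T_{\ft}$ and $Cx=p_{2*}p_1^*x$. By Lemma \ref{END}, $C$ and $T$ commute on $J_0$. So for all points $x,x'$ the effective divisors $CTx+TCx'$ and $TCx+CTx'$ are linearly equivalent. By Theorem \ref{KNOWN}c) their degree is less than the gonality, so they are equal. Taking $x'$ general, we get $CTx=TCx$ for all $x$.

Let $S$ be the branch locus of $p_1$. Then $x\notin S$ if and only if the multivalued map $C$ splits near $x$ into single-valued holomorphic branches. The map $T$ splits everywhere into local isomorphisms. So if $x\notin S$, then $TC=CT$ splits near $x$, and hence $C$ splits near each point of $Tx$. As $T$ is symmetric, the finite set $S$ is $T$-stable, and therefore empty. The same argument applies to $p_2$, since $\beta\le\alpha$.

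Both projections are thus \'etale. So $C$ is the image of $z\mapsto(z,\gamma z)$ for some $\gamma\in\operatorname{PSL}_2(\R)$ commensurating $\OO^1/\pm1$, and such a $\gamma$ lies in $G(F)$.
\end{proof}

For an ideal $\fa=\prod\fl^{n_{\fl}}$ prime to $\fN$, let $S_{\fa}$ be the double coset operator with local components $\operatorname{diag}(\varpi_{\fl}^{n_{\fl}},1)$, divided by its degree. If $C$ is a Hecke curve, then by strong approximation there is an $\fa$ such that $t_C(\pi)=S_{\fa}(\pi)$ whenever all the $w_{\fl}$ fix $\omega_\pi$. The Weil bounds show that $\pi$ is tempered away from $\fN$. So, with $d(\fa)$ the number of divisors of $\fa$,
\begin{equation}\label{DECAY}
|S_{\fa}(\pi)|\le d(\fa)(N\fa)^{-1/2}.
\end{equation}

\subsection{Forms of Selmer Rank Three}
From now on $\Delta\cong(\Z/2\Z)^2$ is a subgroup of $\operatorname{Aut}(F)$. Put $F_0=F^\Delta$ and $d=[F_0:\Q]$.

\begin{lemma}\label{FIXED}
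Some prime $\fr$ of $F_0$ has decomposition group $\Delta$.
\end{lemma}
\begin{proof}
\textbf{Case 1}: A finite prime ramifies in $F/F_0$. Then for some involution $\iota\in\Delta$, the extension $F/F^\iota$ is ramified at $t\ge1$ finite primes. The narrow class number $h^+$ of $F^\iota$ divides that of $F$, so it is odd. By the ambiguous class number formula, $\iota$ fixes exactly $2^{t-1}h^+$ narrow ideal classes of $F$. So $t=1$, and the unique ramified prime is fixed by $\Delta$. \\
\textbf{Case 2}: The extension $F/F_0$ is everywhere unramified. Let $\mathcal E=\Z_F^\times$. The unit ideles and the class group of $F$ are cohomologically trivial for $\Delta$, so class field theory gives $\widehat H^i(\Delta,\mathcal E)\cong\widehat H^{i-3}(\Delta,\Z)$. The signature map identifies $\mathcal E/\mathcal E^2$ with a free $\FF_2[\Delta]$-module, so $\mathcal E^2$ has the same Tate cohomology as $\mathcal E$. The sequence $1\to\{\pm1\}\to\mathcal E\to\mathcal E^2\to1$ now embeds $H^3(\Delta,\Z/2\Z)\cong(\Z/2\Z)^4$ in $\widehat H^0(\Delta,\Z)=\Z/4\Z$. So this case does not occur.
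\end{proof}

Put $\fm=\fr$ if $d$ is even. If $d$ is odd, let $\fm$ be the product of $\fr$ and a fixed prime which splits completely in $F$. Let $\fl\nmid\fm$ run through the primes of $F_0$ which split completely in all the quadratic extensions of $F$ generated by roots of unity. Let $\fN_{\fl}$ be the product of the primes of $F$ dividing $\fm\fl$. It has $5$ or $9$ prime factors, so it is neat and indefinite.

Let $\Pi_{\fl}$ be the set of Hilbert newforms $\sigma$ over $F_0$ of parallel weight $2$, trivial character and level $\fm\fl$ which are untwisted Steinberg at every prime dividing $\fm\fl$. It is stable under conjugation of coefficients. The base change $\sigma_F$ is a newform of level $\fN_{\fl}$, whose differential is fixed by all Atkin-Lehner involutions. The map $\sigma\mapsto\sigma_F$ is injective, because a nontrivial character of $\Delta$ is nontrivial at $\fr$.

We use the following case of the parity conjecture.

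\begin{thm}(Nekov\'a\v r \cite[Thm. 1.4]{Nek13})\label{PARITY}
Let $\sigma$ be a Hilbert newform over a totally real field $F_0$, of parallel weight $2$ and trivial character, which is a twist of Steinberg at some finite prime. Let $V_{\sigma,\lambda}$ be its $\lambda$-adic representation, normalized to have cyclotomic determinant. For all but finitely many $\lambda$, the root number of $\sigma$ is $(-1)^{\dim H^1_f(F_0,V_{\sigma,\lambda})}$.
\end{thm}

\begin{lemma}\label{RANK}
If $\sigma\in\Pi_{\fl}$, then $\dim H^1_f(F,V_{\sigma,\lambda})\ge3$ for all but finitely many $\lambda$.
\end{lemma}
\begin{proof}
Let $\chi$ be one of the three nontrivial characters of $\Delta$. The local root number of $\sigma\otimes\chi$ is $-1$ at the $d$ real places. It is also $-1$ at the primes dividing $\fm\fl/\fr$, where $\chi$ is trivial. The total number of these places is odd. At every other $v$ the local root number is $\chi_v(-1)$; at $\fr$ this holds because $\chi_{\fr}\ne1$. Since $\chi$ is totally even, the product of these values is $1$. So $\sigma\otimes\chi$ has root number $-1$. By Theorem \ref{PARITY}, three of the summands of
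\[ H^1_f(F,V_{\sigma,\lambda})=\bigoplus_{\chi\in\widehat\Delta}H^1_f(F_0,V_{\sigma,\lambda}\otimes\chi) \]
are nonzero.
\end{proof}

Let $\mathcal H$ be the real spherical Hecke algebra of $\PGL_2$ over $F_0$ away from $\fm$. It is a polynomial ring. A given $h\in\mathcal H$ has an eigenvalue $h(\sigma)$ on each $\sigma\in\Pi_{\fl}$ once $N\fl$ is large.

\begin{lemma}\label{TRACE}
For $0\ne h\in\mathcal H$ there is $c_h>0$ such that $\sum_{\sigma\in\Pi_{\fl}}h(\sigma)^2\sim c_hN\fl$ as $N\fl\to\infty$.
\end{lemma}
\begin{proof}
This is the usual application of Eichler's trace formula. There is a totally definite quaternion algebra over $F_0$ of discriminant $\fm\fl$; let $G'$ be its projective unit group. Let $K'\subset G'(\Ad_f)$ be maximal compact, so that it contains all of $G'(F_{0,v})$ for $v\mid\fm\fl$, and hyperspecial elsewhere. By Jacquet-Langlands, our sum is the trace of $h^2$ on functions on $G'(F_0)\backslash G'(\Ad_f)/K'$, up to $O(1)$ from characters. By the mass formula, the identity contributes a positive constant times $N\fl-1$.

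For any other contributing class $\gamma$, the number $\operatorname{trd}(\gamma)^2/\operatorname{nrd}(\gamma)$ has bounded denominator, and its conjugates lie in $[0,4]$. So it lies in a fixed finite set. When nonzero, it determines the class. When it is zero, the class is determined by $\operatorname{nrd}(\gamma)$ modulo squares, and $\operatorname{nrd}(\gamma)$ has even valuation outside $\fl$ and a fixed finite set. So there are $O(1)$ such classes. Each contributes a bounded combination of class numbers of CM orders of discriminant $O(N\fl)$, which is $O((N\fl)^{1/2+\epsilon})$.
\end{proof}

\subsection{Proof of the Main Theorem}
Put $M=2n$, and fix a prime $\ft\nmid\fm$ of $F$. Let $b$ be the base change homomorphism from the spherical Hecke algebra over $F$ away from $\fm$ to $\mathcal H$, so that $b(S)(\sigma)=S(\sigma_F)$.

Only finitely many algebraic integers of degree at most $M$ have all their conjugates in $[-2\sqrt{N\ft},2\sqrt{N\ft}]$. Let $R\in\Z[x]$ be a nonzero polynomial vanishing on them, and put $h_0=R(b(T_{\ft}))$. As $b(T_{\ft})$ is nonconstant, $h_0\ne0$. Put
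\[ \mathcal A_{\fl}=\{\sigma_F\mid\sigma\in\Pi_{\fl},\ h_0(\sigma)\ne0\}. \]
This set is stable under conjugation, and by Lemma \ref{TRACE} it is nonempty for large $N\fl$. Let $X_0=X^{\fN_{\fl}}$, and let $A$ be the quotient of $J_0$ whose differentials are spanned by the $\omega_\pi$ with $\pi\in\mathcal A_{\fl}$. Lemma \ref{RANK} gives hypothesis (i) of Theorem \ref{CRIT}. By Lemma \ref{END} and the choice of $R$, every geometrically simple factor of $A$ has dimension greater than $M$.

We claim that for large $N\fl$ and all $m\le M$, the map
\[ X_0^m\to A,\qquad(x_1,\dots,x_m)\mapsto f(x_1+\dots+x_m) \]
has finite fibers. Suppose that this fails for infinitely many $\fl$. For each of them we get a smooth projective connected curve $\Gamma$ and maps $\varphi_1,\dots,\varphi_m:\Gamma\to X_0$ with $\sum f\circ\varphi_i$ constant. Discarding constant maps and reordering, we may assume that all $\varphi_i$ are nonconstant and that $\varphi_1$ has the largest degree.

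Since $\eta$ is an isogeny, $\sum_i\varphi_i^*\omega_\pi=0$ for $\pi\in\mathcal A_{\fl}$. Let $C_i$ be the image of $(\varphi_1,\varphi_i)$. Applying $(\deg\varphi_1)^{-1}\varphi_{1*}$ gives
\begin{equation}\label{REL}
\sum_{i=1}^mt_{C_i}(\pi)=0\qquad(\pi\in\mathcal A_{\fl}).
\end{equation}
Pass to a subsequence along which $m$ is constant and each index $i$ is of one of two kinds: \\ \\
(a) The curve $C_i$ is a Hecke curve whose ideal $\fa_i$ does not depend on $\fl$. \\
(b) We have $\sum_{\sigma\in\Pi_{\fl}}t_{C_i}(\sigma_F)^2=o(N\fl)$. \\ \\
This is possible: (b) holds for curves which are not Hecke curves by Lemma \ref{CORR}, and for Hecke curves with $N\fa\to\infty$ by (\ref{DECAY}) and the bound $\#\Pi_{\fl}\ll N\fl$ of Lemma \ref{TRACE}. The curve $C_1$ is the diagonal, so $i=1$ is of kind (a).

Let $h$ be the sum of the $b(S_{\fa_i})$ over the indices of kind (a). Each summand acts as $1$ on the trivial representation, so $h\ne0$, and hence $hh_0\ne0$. But $h_0(\sigma)$ is bounded, and it vanishes unless $\sigma_F\in\mathcal A_{\fl}$. So (\ref{REL}) and (b) give
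\[ \sum_{\sigma\in\Pi_{\fl}}(hh_0)(\sigma)^2=o(N\fl). \]
This contradicts Lemma \ref{TRACE} and proves the claim.

Fix an $\fl$ for which the claim holds. For $m\le M$, the image of $X_0^m$ in $A$ has dimension at most $M$, so it contains no translate of a nonzero abelian subvariety. By Raynaud's theorem \cite{Ray2} it contains only finitely many torsion points. Together with the claim, this gives hypothesis (ii).

Let $\fq$ and $\fp$ be as in Theorem \ref{CRIT}, and put $\fD=\fN_{\fl}\fq\fp$. Varying $\fp$ gives $\gg T/\log T$ discriminants of norm at most $T$. Lemma \ref{LOCAL} gives part a) of Theorem \ref{MAIN}, and also the bound on $m_{\operatorname{loc}}$.

For part b), let $[k:F]\le n$ and $(y_w)\in Y(\Ad_k)$. For each place $v$ of $F$, push $\sum_{w\mid v}y_w$ forward to $Y_{/F_v}$ and pull it back to $X^{\fD}$. This gives effective divisors $Z_v$ of degree $2[k:F]\le M$. By Theorem \ref{CRIT}, some $\beta\in\Br X^{\fD}$ pairs nontrivially with $(Z_v)$. The corestriction of $\beta$ to $Y$, restricted to $Y_{/k}$, has the same pairing with $(y_w)$. So $Y(\Ad_k)^{\Br}=\varnothing$. \qed

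\section{Final Remarks}
\noindent
For $\fD$ as in Theorem \ref{MAIN}, every quadratic twist of $(X^{\fD},w_{\fD})$ maps to $Y$, so its Brauer-Manin set is empty. Thus every twist with points everywhere locally violates the Hasse Principle. There is no finite exceptional set of twists as there is in \cite{CS}.

Our discriminants form a set of density zero, so we do not settle the expectation that $X^{\fD}/w_{\fD}$ has no rational points for \emph{most} $\fD$.

The automorphisms of $F$ enter only through $\S$3.2. Lemma \ref{LOCAL}, Theorem \ref{CRIT} and Lemma \ref{CORR} hold for every totally real field of odd narrow class number, including $\Q$. What we lack over $\Q$ is a supply of arbitrarily many newforms of a single squarefree level, all of Selmer rank at least three. Root numbers do not force such forms to exist, and we do not know whether they do.

\end{document}
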